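\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
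\newcommand{\dghom}{\mathit{hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\forg}{\mathcal{F}org}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[The coherent-constructible correspondence by rounding]{The nonequivariant coherent-constructible correspondence by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent-constructible correspondence describes the derived category of a toric orbifold by means of constructible sheaves on a real torus. Scherotzke and Sibilla proved it for cragged fans, and Kuwagaki proved it in general. We give a short proof for all complete toric orbifolds. Its main step is one application of the microlocal Morse lemma to an explicit function, and it uses neither the equivariant correspondence nor projectivity. As an application we obtain a full strong exceptional collection of line bundles when the fan is cragged.
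\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The coherent-constructible correspondence (\emph{CC correspondence}) turns perfect complexes on a toric variety into constructible sheaves on a real torus $\bT$. It originates with Bondal \cite{Bo}. Fang, Liu, Treumann and Zaslow proved its equivariant form \cite{FLTZ1,FLTZ2}, and the non-equivariant form has since received several proofs. The aim of this paper is to derive it directly from a few basic facts in the book of Kashiwara and Schapira \cite{KS}. We first state the results and compare the argument with earlier ones.

\subsection{The non-equivariant correspondence}
Let $\bSi=(N,\Sigma,\beta)$ be a complete stacky fan, with vectors $b_1,\dots,b_r$ on its rays. Let $\cX_\bSi$ be its toric orbifold and $D_1,\dots,D_r$ the toric divisors. Put $M=\Hom(N,\bZ)$ and $\bT=M_\bR/M$. The fan determines a conical Lagrangian $\Lambda_\bSi\subset T^*\bT$ and a functor $\kappa$, which are recalled in Sections \ref{sec:toric} and \ref{sec:ccc}.

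\begin{theorem}\label{thm:main}
For every complete stacky fan $\bSi$, the functor
\[
\kappa:\Perf(\cX_\bSi)\longrightarrow \Sh_c(\bT,\Lambda_\bSi)
\]
is a quasi-equivalence. Moreover $\Perf(\cX_\bSi)$ is generated under shifts and cones by the line bundles
\begin{equation}\label{eq:BT}
\cO\Big(-\sum_i\fl{\langle x,b_i\rangle}D_i\Big),\qquad x\in M_\bR .
\end{equation}
\end{theorem}

The main theorem of Scherotzke and Sibilla \cite[Theorem 1.3]{SS} is the first assertion under the extra hypothesis that $\bSi$ is \emph{cragged}.\footnote{Completeness is a standing assumption from Section 5 of \cite{SS} on. Our references are to the arXiv version of February 2014.} Treumann \cite{Tr} had earlier treated unimodular zonotopal fans. The general statement is due to Kuwagaki \cite{Ku}, who also allows singular and non-complete toric stacks. The line bundles \eqref{eq:BT} are those of Thomsen \cite{Th} and Bondal \cite{Bo}, and generation by them is proved in \cite{FH,HHL}. Our contribution is therefore the proof. Essential surjectivity takes three steps.

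\begin{enumerate}
\item The skyscraper sheaf at $x\in M_\bR$ has a \v Cech resolution by constant sheaves on open cones with apex $x$ (Lemma \ref{lem:support}).
\item The walls of such a cone can be moved outwards to the nearest integer levels without changing the sections of a sheaf pulled back from $\Sh_c(\bT,\Lambda_\bSi)$ (Proposition \ref{prop:round}). The rounded complex is the image of the line bundle \eqref{eq:BT}, which thus corepresents the costalk at $x$.
\item Every object of $\Sh_c(\bT,\Lambda_\bSi)$ is built from finitely many cells, and by (2) each cell can be replaced by a line bundle (Section \ref{sec:surj}).
\end{enumerate}

The closest earlier proof is Zhou's \cite{Zh}, for smooth projective varieties; Bai and Hu \cite{BaH} give it with further details. The idea of corepresenting stalks by line bundles comes from there, where it is credited to Treumann, and step (2) is a form of Zhou's non-characteristic deformation. Zhou constructs a family of sheaves joining a small open polytope to a twisted polytope, and controls singular supports along the family. We start from the point itself, so no polytope or ample divisor is needed. In place of the family we use the single function \eqref{eq:psi}, which handles both the corners and the non-compactness of the cones. Trading cells for line bundles, as in step (3), is also the idea behind \cite{FH,HHL,FS}. Here it takes only the five lemma, with no appeal to compact generation or to an adjoint functor theorem.

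The other proofs use more machinery. The argument of \cite{SS} needs the equivariant equivalence and closure under tensor product, for which craggedness is imposed. Kuwagaki glues $\infty$-categories by means of Tamarkin's projectors. Vaintrob \cite{Va} de-equivariantizes the equivariant equivalence. Shende's proof \cite{Sh} is brief, but it rests on the involutivity theorem, on $1$-affineness of classifying stacks, and on the invariance of sheaf categories under deformations of Weinstein pairs. There is also a Floer-theoretic version for semiprojective stacks; see \cite[Appendix A]{BHH}. We use none of these results. Our microlocal input is listed in Section \ref{sec:sheaves}, and we include the construction of $\kappa$ and the proof that it is fully faithful.

\subsection{Tilting}
Scherotzke and Sibilla deduce from their theorem that a cragged toric orbifold has a tilting complex \cite[Theorem 1.5]{SS}. The 2014 version of their paper leaves open whether it has a full strong exceptional collection. With explicit generators at hand this is a short computation.

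\begin{theorem}\label{thm:tilting}
If $\bSi$ is complete and cragged, the line bundles \eqref{eq:BT}, taken up to isomorphism and suitably ordered, form a full strong exceptional collection. In particular their direct sum is a tilting bundle.
\end{theorem}

The collection is the one proposed in \cite{Bo}, and we claim no priority for this statement. It is included to show that the application in \cite{SS} simplifies along with the theorem.

\section{Conventions and background}
The ground field is $\bC$.

\subsection{Categories}
We write $\dghom$ for complexes of morphisms in a dg category, and $\Hom$ for morphisms in its homotopy category. A set of objects \emph{generates} if every object is obtained from it by finitely many shifts and cones. Being a quasi-equivalence is checked on homotopy categories. The usual functors on sheaves, including $\Gamma$ and $\Gamma_Z$, are derived.

\subsection{Constructible sheaves}\label{sec:sheaves}
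Let $X$ be a real analytic manifold. We write $\Sh(X)$ for its bounded dg derived category of sheaves, and $\Sh_c(X,\Lambda)$ for the subcategory of constructible complexes with singular support in $\Lambda\subset T^*X$. For $Z\subset X$ locally closed, $\bC_Z$ is the constant sheaf on $Z$ extended by zero. The singular support $SS(\cF)$ is local on $X$ and lies over the support of $\cF$. The singular support of a cone of $\cF\to\cG$ lies in $SS(\cF)\cup SS(\cG)$. We need four further facts.

\begin{itemize}
\item[(S1)] \cite[Propositions 5.3.3, 5.4.1]{KS} Let $\ell_j$ be independent linear forms on a vector space, and $U=\{\ell_j>a_j\text{ for all }j\}$. The fiber of $SS(\bC_U)$ at $x$ lies in the cone spanned by the $-\ell_j$ with $\ell_j(x)=a_j$. For $Z=\{\ell\le a\}$, the fibers of $SS(\bC_Z)$ lie in $\bR_{\le0}\,\ell$.
\item[(S2)] \cite[Proposition 5.4.14]{KS} If $SS(\cF)\cap SS(\cG)$ lies in the zero section, then $SS(\mathcal{H}om(\cG,\cF))\subset SS(\cF)-SS(\cG)$. In particular the Verdier dual satisfies $SS(\bD\cG)\subset -SS(\cG)$.
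\item[(S3)] (Morse lemma, \cite[Corollary 5.4.19]{KS}) If $\psi:X\to[0,\infty)$ is smooth and proper, and $d\psi(x)\notin SS(\cG)$ for all $x$, then $\Gamma(X,\cG)=0$.\footnote{The cited statement says that $\Gamma(\{\psi<s\},\cG)$ is independent of $s$. It vanishes for $s=0$, and one passes to the union by \cite[Proposition 2.7.1]{KS}.}
\item[(S4)] \cite[Proposition 8.4.1]{KS} If $SS(\cF)$ lies in the union of the conormal bundles to the strata of a $\mu$-stratification, then the cohomology sheaves of $\cF$ are locally constant on the strata.
\end{itemize}
We apply (S4) only to the cells of a locally finite affine hyperplane arrangement. These satisfy the $\mu$-condition because the conormal space of a cell is constant and is contained in that of each of its faces.

\section{Toric orbifolds and stacky fans}\label{sec:toric}

A \emph{complete stacky fan} $\bSi=(N,\Sigma,\beta)$ consists of a lattice $N$ of rank $n\geq1$, a complete rational simplicial fan $\Sigma$ in $N_\bR$, and a nonzero vector $b_i=\beta(e_i)\in N$ on each of its $r$ rays. We write $i\in\sigma$ for $b_i\in\sigma$. For $x\in M_\bR$ put $x_i=\langle x,b_i\rangle$. In this way we regard $M_\bR$ as a subspace of $\bR^r$, and $M$ as a subgroup of $\bZ^r$. Floors and ceilings in $\bR^r$ are taken coordinatewise.

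Let $p:M_\bR\to\bT$ be the quotient map. The Lagrangian $\Lambda_\bSi$ is the quotient by $M$ of
\[
\tilde\Lambda_\bSi=\bigcup_{\sigma\in\Sigma}\{x\in M_\bR : x_i\in\bZ\text{ for all }i\in\sigma\}\times(-\sigma)\ \subset\ T^*M_\bR .
\]
Let $\lambda=(\lambda_1,\dots,\lambda_r):N_\bR\to\bR^r$ be the map that is linear on each cone and sends $b_i$ to $e_i$. Since $\lambda_i$ vanishes on the cones not containing $b_i$,
\begin{equation}\label{eq:Lambda}
(x,-\xi)\in\tilde\Lambda_\bSi\ \text{ and }\ x_i\notin\bZ\quad\Longrightarrow\quad\lambda_i(\xi)=0 .
\end{equation}
Fix dual Euclidean norms on $M_\bR$ and $N_\bR$, and a Lipschitz constant $L>0$ for $\lambda$.

Number the maximal cones $\sigma_1,\sigma_2,\dots$. Given objects $A_\sigma$, $\sigma\in\Sigma$, with compatible maps $A_\sigma\to A_\tau$ for $\tau\subset\sigma$, we have the finite \v Cech complex
\[
\check C(A_\bullet)=\Big(\bigoplus_k A_{\sigma_k}\to\bigoplus_{k<l}A_{\sigma_k\cap\sigma_l}\to\cdots\Big),
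\]
starting in degree $0$. The next lemma is the classical device for computing the cohomology of toric line bundles; see \cite[Section 3.5]{Fu}.

\begin{lemma}\label{lem:cech}
Suppose $Z\subset N_\bR$ meets every cone of $\Sigma$ in a convex, possibly empty, set. Put $A_\sigma=\bC$ if $\sigma\cap Z=\varnothing$ and $A_\sigma=0$ otherwise, with inclusions as maps. Then $\check C(A_\bullet)$ computes $H^*(N_\bR,Z)$.
\end{lemma}
\begin{proof}
The finite closed covers $\{\sigma_k\}$ of $N_\bR$ and $\{\sigma_k\cap Z\}$ of $Z$ have convex intersections. Their \v Cech complexes therefore compute $H^*(N_\bR)$ and $H^*(Z)$. The first surjects onto the second with kernel $\check C(A_\bullet)$.
\end{proof}

We recall the orbifold of \cite{BCS}. Let $S=\bC[z_1,\dots,z_r]$, let $S_\sigma=S[z_i^{-1}:i\notin\sigma]$, and let $Y\subset\bC^r$ be the union of the open sets $\mathrm{Spec}\,S_\sigma$. Then
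\[
\cX_\bSi=[\,Y/\Hom(\bZ^r/M,\bC^*)\,].
\]
For a quasi-coherent sheaf $\cE$ on $\cX_\bSi$, the sections $\cE_\sigma$ over $\mathrm{Spec}\,S_\sigma$ form a $\bZ^r/M$-graded $S$-module. An equivariant structure for $T=N\otimes\bC^*$ refines this to a $\bZ^r$-grading, and $\forg$ denotes the functor that forgets it.

For $a\in\bZ^r$, let $\cL_a$ and $\cL_{a,\sigma}$ be the equivariant sheaves given by the modules $z^aS$ and $z^aS_\sigma$. Put $\oL_a=\forg\,\cL_a=\cO(-\sum a_iD_i)$. The line bundles \eqref{eq:BT} are the $\oL_{\fl x}$. Since the groups involved are diagonalizable, $\dghom(\cL_a,\cE)$ is the part of degree $a$ of $\check C(\cE_\bullet)$, and likewise for $\oL_a$ with degrees taken modulo $M$. In particular
\begin{equation}\label{eq:weights}
\dghom(\oL_a,\oL_{a'})\cong\bigoplus_{m\in M}\dghom(\cL_a,\cL_{a'+m}).
\end{equation}
The $\oL_a$, $a\in\bZ^r$, generate $\Perf(\cX_\bSi)$ \cite[Section 4]{BH}. Indeed a coherent sheaf comes from a finitely generated graded $S$-module, which has a finite graded free resolution by Hilbert's syzygy theorem.

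\section{Constructible sheaves and rounding}\label{sec:round}

For $t\in\bR^r$ and $\sigma\in\Sigma$ set
\[
U_\sigma(t)=\{x\in M_\bR : x_i>t_i\text{ for all }i\in\sigma\},\qquad
P(t)=\check C(\bC_{U_\bullet(t)})[n].
\]
The $P(t)$ are the twisted polytope sheaves of \cite{FLTZ1,Zh}. The following proposition is the main step of the paper.

\begin{proposition}\label{prop:round}
Let $\cF\in\Sh(M_\bR)$ satisfy $SS(\cF)\subset\tilde\Lambda_\bSi$. For all $\sigma\in\Sigma$ and $t\in\bR^r$, the restriction map
\[
\Gamma(U_\sigma(\fl t),\cF)\longrightarrow\Gamma(U_\sigma(t),\cF)
\]
is a quasi-isomorphism.
\end{proposition}
\begin{proof}
We round one coordinate at a time. Fix $i\in\sigma$ with $t_i\notin\bZ$, and let $s$ be obtained from $t$ by replacing $t_i$ with $\fl{t_i}$. Put
\[
U=U_\sigma(s),\qquad Z=U\setminus U_\sigma(t)=\{x\in U: x_i\le t_i\},
\]
and $\cG=\Gamma_Z(\cF|_U)=\mathcal{H}om(\bC_Z,\cF|_U)$. We must show that $\Gamma(U,\cG)=0$.

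For $x\in Z$ we have $0<x_i-s_i<1$, so $x_i\notin\bZ$. By \eqref{eq:Lambda}, every covector of $SS(\cF)$ at $x$ has the form $-\xi$ with $\lambda_i(\xi)=0$. In particular $-b_i$ is not one of them, so (S1) and (S2) give
\[
SS(\cG)\subset\{(x,\,cb_i-\xi) : x\in Z,\ c\ge0,\ \lambda_i(\xi)=0\}.
\]
Consider the positive function on $U$
\begin{equation}\label{eq:psi}
\psi(x)=\sum_{j\in\sigma}\frac1{x_j-s_j}+\frac1L\sqrt{1+|x|^2}.
\end{equation}
Its sublevel sets are bounded and stay away from the walls of $U$, so it is proper. Its differential is $d\psi(x)=\eta-\sum_{j\in\sigma}(x_j-s_j)^{-2}b_j$, where $|\eta|\le1/L$.

Suppose that $d\psi(x)=cb_i-\xi$ with $x$, $c$, $\xi$ as above. Then
\[
\xi+\eta=cb_i+\sum_{j\in\sigma}(x_j-s_j)^{-2}b_j .
\]
This vector lies in $\sigma$, where $\lambda_i$ is the coefficient of $b_i$. Hence
\[
1<c+(x_i-s_i)^{-2}=\lambda_i(\xi+\eta)\le\lambda_i(\xi)+L|\eta|\le1,
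\]
a contradiction. So $d\psi$ avoids $SS(\cG)$, and $\Gamma(U,\cG)=0$ by (S3).
\end{proof}

\begin{lemma}\label{lem:support}
The complex $P(t)$ is supported in the ball $\{|y|\le L|t|\}$. For $x\in M_\bR\subset\bR^r$ we have $P(x)\cong\bC_{\{x\}}$.
\end{lemma}
\begin{proof}
Fix $y\in M_\bR$ and put
\[
f(\xi)=\langle y,\xi\rangle-\sum_it_i\lambda_i(\xi),\qquad Z=\{\xi\in N_\bR\setminus\{0\}: f(\xi)\le0\}.
\]
The function $f$ is linear on cones and $f(b_i)=y_i-t_i$. Thus $y\in U_\sigma(t)$ exactly when $\sigma\cap Z=\varnothing$. By Lemma \ref{lem:cech}, $H^k(P(t))_y\cong H^{k+n}(N_\bR,Z)$.

Suppose $|y|>L|t|$, and identify $M_\bR$ with $N_\bR$ by the metric. Along every line parallel to $y$, the function $f$ increases with slope at least $|y|-L|t|$. So $f$ and the orthogonal projection define a homeomorphism $N_\bR\to\bR\times y^\perp$. It takes $Z$ to a closed half-space with one boundary point removed. This set is contractible, so $P(t)_y=0$.

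In particular $P(0)$ is supported at $y=0$. There $Z=N_\bR\setminus\{0\}$, and the stalk is $\bC$ in degree $0$. Finally, $P(x)$ is the translate of $P(0)$ by $x$.
\end{proof}

\begin{corollary}\label{cor:costalk}
For $x\in M_\bR$ there is a morphism $\bC_{\{x\}}\to P(\fl x)$ that induces
\[
\dghom(P(\fl x),\cF)\cong\dghom(\bC_{\{x\}},\cF)\quad\text{for all }\cF\in\Sh_c(M_\bR,\tilde\Lambda_\bSi).
\]
\end{corollary}
\begin{proof}
The inclusions $U_\sigma(x)\subset U_\sigma(\fl x)$ give a map of finite complexes $P(x)\to P(\fl x)$. Since $\dghom(\bC_U,\cF)=\Gamma(U,\cF)$ for $U$ open, Proposition \ref{prop:round} applies to it term by term. Its source is $\bC_{\{x\}}$ by Lemma \ref{lem:support}.
\end{proof}

\begin{example}
For $\bP^1$ and $0<x<1$, the complex $P(x)$ is $\bC_{(x,\infty)}\oplus\bC_{(-\infty,x)}\to\bC_\bR$. Rounding turns it into $\bC_{(0,\infty)}\oplus\bC_{(-\infty,1)}\to\bC_\bR$. This is $\bC_{(0,1)}[1]$, the sheaf that corresponds to $\cO(1)$.
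\end{example}

\section{The coherent-constructible correspondence}\label{sec:ccc}

In this section we define $\kappa$ and prove the following known statement \cite{Bo,Tr,SS}. The definition follows Bondal's idea of pulling back along a rounding map, and the computation of morphisms follows \cite{FLTZ1}.

\begin{theorem}\label{thm:ff}
The functor $\kappa$ embeds $\Perf(\cX_\bSi)$ quasi fully-faithfully in $\Sh_c(\bT,\Lambda_\bSi)$, and $\kappa(\oL_a)=p_!P(a)$.
\end{theorem}

Give $\bZ^r$ the topology whose open sets are those stable under adding $\bZ^r_{\ge0}$. A $\bZ^r$-graded $S$-module $Q$ is the same as a sheaf on this space: the stalk at $a$ is $Q_a$, and the maps between stalks are multiplication by monomials. The map
\[
\phi:M_\bR\to\bZ^r,\qquad\phi(x)=\lceil x\rceil-(1,\dots,1),
\]
is continuous, since $\phi(x)_i\ge a_i$ if and only if $x_i>a_i$. For the same reason $\phi^*(z^aS_\sigma)=\bC_{U_\sigma(a)}$. For a bounded complex $\cE$ of equivariant quasi-coherent sheaves, set
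\[
\tilde\kappa(\cE)=\phi^*\check C(\cE_\bullet)[n].
\]
A $\bZ^r/M$-graded module $Q$ gives an $M$-equivariant sheaf $a\mapsto Q_{a+M}$ on $\bZ^r$, and $\phi$ commutes with translation by $M$. So for non-equivariant $\cE$ the same formula gives a complex of $M$-equivariant sheaves on $M_\bR$, that is, a complex $\kappa(\cE)$ of sheaves on $\bT$. Both dg functors preserve quasi-isomorphisms. By construction
\[
\kappa\circ\forg\cong p_!\circ\tilde\kappa,\qquad\tilde\kappa(\cL_a)=P(a).
\]
The \v Cech complex of $\cL_{a,\sigma}$ is naturally a resolution of $z^aS_\sigma$, because $\mathrm{Spec}\,S_\sigma$ is affine. Hence
\begin{equation}\label{eq:theta}
\tilde\kappa(\cL_{a,\sigma})\cong\bC_{U_\sigma(a)}[n],
\end{equation}
and inclusions of modules go to the maps induced by inclusions of open sets. The sheaves $\cL_{a,\sigma}$ and $\bC_{U_\sigma(a)}[n]$ are the $\Theta'_T(\sigma,\chi)$ and $\Theta_T(\sigma,\chi)$ of \cite[Section 5]{SS}, for $\chi(b_i)=a_i$ and a fixed orientation of $M_\bR$. Thus \eqref{eq:theta} and its image under $p_!$ are the rules by which $\tilde\kappa$ and $\kappa$ are defined there.

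\begin{lemma}\label{lem:hom}
Let $a,a'\in\bZ^r$. If $\tau\subset\sigma$ and $a'_j\le a_j$ for all $j\in\tau$, then $\dghom(\bC_{U_\sigma(a)},\bC_{U_\tau(a')})\cong\bC$, spanned by the inclusion. Otherwise this complex is acyclic.
\end{lemma}
\begin{proof}
The complex computes $H^*(U_\sigma(a),K)$, where $K$ is the union of the convex sets $K_j=\{x\in U_\sigma(a):x_j\le a'_j\}$, $j\in\tau$. If $j\in\sigma$ and $a'_j\le a_j$, then $K_j$ is empty. It suffices to show that all the other $K_j$ have a common point, for then $K$ is empty in the first case and star-shaped in the second.

Choose $x\in M_\bR$ with $x_j=a_j+\frac12$ for $j\in\sigma$. By the separation lemma for cones \cite[Section 1.2]{Fu}, there is $v\in M_\bR$ with $v_j>0$ for $j\in\sigma\setminus\tau$, $v_j=0$ for $j\in\sigma\cap\tau$, and $v_j<0$ for $j\in\tau\setminus\sigma$. Then $x+Rv$ is such a point for $R\gg0$.
\end{proof}

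\begin{proof}[The proof of Theorem \ref{thm:ff}]
For $a\in\bZ^r$, the complex $P(a)$ lies in $\Sh_c(M_\bR,\tilde\Lambda_\bSi)$ by (S1), and has compact support by Lemma \ref{lem:support}. So $\kappa(\oL_a)=p_!P(a)$ is locally a finite sum of translates of $P(a)$, and lies in $\Sh_c(\bT,\Lambda_\bSi)$. As the $\oL_a$ generate, it remains to check full faithfulness on them.

We first claim that $\tilde\kappa$ induces a quasi-isomorphism
\[
\dghom(\cL_a,\cL_{a',\tau})\longrightarrow\dghom(P(a),\bC_{U_\tau(a')}[n]).
\]
The left side is the part of degree $a$ of $z^{a'}S_\tau$. By Lemma \ref{lem:hom}, both sides vanish unless $a'_j\le a_j$ for all $j\in\tau$. In that case choose a maximal cone $\sigma\supset\tau$. The left side is spanned by $\cL_a\to\cL_{a,\sigma}\to\cL_{a',\tau}$. By Lemma \ref{lem:hom} again, the right side is the chain complex of the simplex whose vertices are the maximal cones containing $\tau$. Its cohomology is one-dimensional, spanned by the vertex $\sigma$, that is, by $P(a)\to\bC_{U_\sigma(a)}[n]\to\bC_{U_\tau(a')}[n]$. The functor $\tilde\kappa$ takes the first composite to the second, which proves the claim.

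Using the resolution $\cL_{a'}\cong\check C(\cL_{a',\bullet})$, we deduce that $\tilde\kappa$ induces $\dghom(\cL_a,\cL_{a'})\cong\dghom(P(a),P(a'))$. Finally, adjunction gives
\begin{align*}
\dghom(p_!P(a),p_!P(a'))&\cong\dghom\Big(P(a),\bigoplus_{m\in M}P(a'+m)\Big)\\
&\cong\bigoplus_{m\in M}\dghom(P(a),P(a'+m)).
\end{align*}
The second step holds because the supports are compact, so that all but finitely many summands vanish on a fixed neighborhood of the support of $P(a)$. The summands here are included by $p_!$, and those of \eqref{eq:weights} by $\forg$. Hence $\kappa$ acts as $\tilde\kappa$ on each summand, and is a quasi-isomorphism.
\end{proof}

\section{Complete fans and the non-equivariant CC correspondence}\label{sec:surj}

We now prove essential surjectivity. The hyperplanes $\{x_i=k\}$, $k\in\bZ$, cut $M_\bR$ into relatively open convex polytopes, which we call \emph{cells}. The lattice $M$ permutes the cells freely with finitely many orbits, so their images form a finite cell decomposition of $\bT$.

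\begin{lemma}\label{lem:cells}
Let $c$ be a cell of dimension $d$, let $x\in c$, and let $\cF\in\Sh_c(M_\bR,\tilde\Lambda_\bSi)$. The cohomology sheaves of $\cF|_c$ are constant, and
\[
\Hom(\bC_c[d],\cF)\cong\Hom(\bC_{\{x\}},\cF)
\]
naturally in $\cF$.
\end{lemma}
\begin{proof}
The conormal space of the cell through a point $y$ is spanned by the $b_i$ with $y_i\in\bZ$. It therefore contains the fibers at $y$ of both $\tilde\Lambda_\bSi$ and $-\tilde\Lambda_\bSi$. Let $j:c\to M_\bR$ be the inclusion. By (S2) and (S4), $j^*\cF$ and $j^*\bD\cF$ have constant cohomology sheaves on $c\cong\bR^d$. Hence so does $j^!\cF\cong\bD j^*\bD\cF$.

A generator of $H^d(c,c\setminus\{x\})$ is a morphism $\bC_{\{x\}}\to\bC_c[d]$ on $c$. It induces a quasi-isomorphism on $\dghom(-,\cG)$ for $\cG=\bC_c$. It then does so for $\cG=j^!\cF$, which is a finite extension of shifts of $\bC_c$. The lemma follows by adjunction.
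\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:main}]
Let $\cC$ be the homotopy category of $\Sh_c(\bT,\Lambda_\bSi)$. Let $\cB\subset\cC$ be the strictly full triangulated subcategory generated by the objects $\kappa(\oL_{\fl x})=p_!P(\fl x)$. By Theorem \ref{thm:ff}, both assertions follow once we show that $\cB=\cC$.

Call $A\in\Sh(\bT)$ \emph{good} if there is a morphism $A\to B$ with $B\in\cB$ such that $\Hom(B,\cF)\to\Hom(A,\cF)$ is bijective for all $\cF\in\cC$. By Yoneda's lemma, this says that the functor $\Hom(A,-)$ on $\cC$ is corepresented by an object of $\cB$.

Good objects are closed under shifts. They are also closed under cones. Indeed, a morphism $A\to A'$ of good objects extends to a morphism $B\to B'$ by the defining property of $A\to B$. Complete this square to a morphism of triangles, and apply the five lemma.

Let $c$ be a cell of dimension $d$ and let $x\in c$. For $\cF\in\cC$, the sheaf $p^!\cF=p^*\cF$ lies in $\Sh_c(M_\bR,\tilde\Lambda_\bSi)$. Lemma \ref{lem:cells} and Corollary \ref{cor:costalk} give natural isomorphisms
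\[
\Hom(p_!\bC_c[d],\cF)\cong\Hom(\bC_{\{x\}},p^!\cF)\cong\Hom(p_!P(\fl x),\cF).
\]
So $p_!\bC_c$ is good.

Now let $A\in\cC$. By Lemma \ref{lem:cells}, its cohomology sheaves are constant of finite rank on the cells of $\bT$. The filtration by skeleta shows that $A$ is a finite extension of shifts of the $p_!\bC_c$. Hence $A$ is good. The resulting morphism $A\to B$ lies in $\cC$, so it is an isomorphism by Yoneda's lemma. Thus $A\in\cB$.
\end{proof}

\begin{remark}
With $p$ omitted, the same proof shows that the $P(\fl x)$ generate the compactly supported objects of $\Sh_c(M_\bR,\tilde\Lambda_\bSi)$. This recovers the equivariant correspondence of \cite{FLTZ2} for complete toric orbifolds.
\end{remark}

\section{Tilting bundles}\label{sec:tilting}

Craggedness enters only in this section.

\begin{definition}[{\cite[Section 6]{SS}}]
A stacky fan is \emph{cragged} if it has the following two properties.
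\begin{enumerate}
\item The convex cone generated by any set of cones of $\Sigma$ is a union of cones of $\Sigma$.
\item If $b_k$ lies in the cone spanned by linearly independent vectors $b_{j_1},\dots,b_{j_l}$, then it is an integral combination of them.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:vanishing}
Let $\bSi$ be complete and cragged, and let $x,y\in M_\bR$. Then $\dghom(\cL_{\fl x},\cL_{\fl y})$ is $\bC$ in degree $0$ if $\fl y\le\fl x$ coordinatewise, and is acyclic otherwise.
\end{lemma}
\begin{proof}
Let $J$ be the set of $j$ with $\fl{x_j}<\fl{y_j}$. Equivalently, $j\in J$ if the interval $(x_j,y_j]$ contains an integer $u_j$. The complex in question is $\check C(A_\bullet)$, where $A_\sigma=\bC$ if no $j\in\sigma$ belongs to $J$, and $A_\sigma=0$ otherwise. Let $Z$ be the cone spanned by the $b_j$, $j\in J$, with the origin removed. It is convex, because $y-x$ is positive on these $b_j$.

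We claim that a cone $\sigma$ meets $Z$ only if some $k\in\sigma$ belongs to $J$; the converse is clear. If $\sigma$ meets $Z$, then by (1) there is $k\in\sigma$ with $b_k\in Z$. By Carath\'eodory's theorem and (2), $b_k=\sum_{j\in J}n_jb_j$ with integers $n_j\ge0$, not all zero. The integer $\sum n_ju_j$ lies in $(x_k,y_k]$, so $k\in J$.

By Lemma \ref{lem:cech} the complex computes $H^*(N_\bR,Z)$. This is $\bC$ in degree $0$ if $J$ is empty, and zero otherwise.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:tilting}]
We have $\fl{y+m}=\fl y+m$ for $m\in M$. So the vectors $\fl y$ fall into finitely many classes modulo $M$. By \eqref{eq:weights} and Lemma \ref{lem:vanishing}, there are no higher extensions between the $\oL_{\fl y}$.

Since $\Sigma$ is complete, there are $w_i>0$ with $\sum w_ib_i=0$. The function $\deg a=\sum w_ia_i$ vanishes on $M$, and $a'\le a$ implies that $a'=a$ or $\deg a'<\deg a$. Ordering the classes by non-increasing degree therefore gives a strong exceptional collection. It is full by Theorem \ref{thm:main}.
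\end{proof}

\end{document}
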